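# Stokes constants and growth of the coefficients of the power expansions for the higher analogues to the second Painlevé equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $n$-th member of the second Painlevé hierarchy has two kinds of power expansions near $z=\infty$, with leading terms $\mathrm{const}\cdot z^{1/2n}$ and $-\alpha/z$. For every $n$ and every complex $\alpha$, the Stokes constants of their Borel sums are computed in closed form and the asymptotics of their coefficients is found. The growing expansions always diverge. Their divergence is governed by real exponents for $n\le4$ and by non-real ones for $n\ge5$. The decaying expansion converges exactly when $\alpha$ is an integer. For $n=2$ this settles the convergence questions left open by Demina and Kudryashov and fixes the constants in their exponential additions.

## 1. Introduction.

Soon after the Painlevé equations were discovered, Boutroux [1] found solutions that are represented by power series in sectors at infinity. Such series usually diverge, and solutions with the same series differ by exponentially small terms. Substitution into the equation gives the form of these terms. It does not give their constant factors, the Stokes constants.

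Self-similar solutions of the higher modified Korteweg–de Vries equations lead to the hierarchy [2, 3]

$$\Big(\frac d{dz}+2w\Big)\mathcal L_n[w_z-w^2]=zw+\alpha. \tag{1.1}$$

Here $\mathcal L_0=\frac12$, $\partial_z\mathcal L_{j+1}[U]=(\partial_z^3+4U\partial_z+2U_z)\mathcal L_j[U]$ and $\mathcal L_{j+1}[0]=0$. For $n=1$ this is the second Painlevé equation. For $n=2$ it is

$$w_{zzzz}-10w^2w_{zz}-10ww_z^2+6w^5=zw+\alpha. \tag{1.2}$$

Demina and Kudryashov [4] listed the formal expansions of solutions of (1.2) by power geometry. They expected those at infinity to diverge, and they found exponential additions to them with arbitrary constants.

Joshi and Mazzocco [5] constructed true solutions with these expansions for all $n$. Summability of such series is the subject of a general theory [6], which does not give the Stokes constants. The constants and the growth of the coefficients were found for $n=1$ by Its and Kapaev [7] (decaying series) and by Kapaev [8] (growing series).

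For $n\ge2$, Guo, Norbury, Yang and Zagier [9] obtained the asymptotics of the coefficients of the decaying series at $\alpha=\frac12$. At the same value of $\alpha$, the growing series gives a solution $U=w_z-w^2$ of the first Painlevé hierarchy. Its coefficients were studied for $n=2,3$ in [10, 11], and formally for all $n$ in [12]. We know of no such result for general $\alpha$ with $n\ge2$.

The aim of this work is to solve the following problems for all $n\ge1$ and $\alpha\in\mathbb C$:

1) to construct the Borel sums of both expansions;

2) to compute the exponential additions by which these sums differ, including their constants;

3) to find the asymptotics of the coefficients and to decide when the expansions converge.

We use the steepest descent method for Riemann–Hilbert problems [13, 14]. The plan of obtaining the coefficients from the differences of sectorial solutions is taken from [7, 8, 10]. Two things make general $n$ accessible. The contours are defined as lifts of a ray under one polynomial, so their global shape is never needed. An inequality for this polynomial then identifies the dominant exponents.

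Sections 2 and 3 introduce the expansions and study the polynomial. True solutions are constructed in sections 4 and 5. The exponential additions are found in sections 6 and 7 (Theorem 1), and the coefficients in sections 8 and 9 (Theorems 2 and 3). Equation (1.2) is treated in section 10, and section 11 sums up.

## 2. General properties of the equation (1.1).

Give $w$ and $d/dz$ weight one. The left side of (1.1) then has weight $2n+1$, and its only term without derivatives is $(-1)^n\binom{2n}nw^{2n+1}$. In the notation of [4], the edge $\Gamma_2^{(1)}$ of the Newton polygon balances this term with $zw$ (case A). The edge $\Gamma_3^{(1)}$ balances $zw$ with $\alpha$ (case B).

To treat both cases together, put $\beta=\alpha-\frac12$ and use the following data.

| case | $C$ | $h$ | $p$ | $\nu$ | $D(\zeta)$ |
|---|---|---|---|---|---|
| A | $(-1)^n\binom{2n}n$ | $1$ | $3$ | $-\frac13$ | $\big(\frac{1+\zeta}{1-\zeta}\big)^{\beta/2}$ |
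| B | $4^n$ | $0$ | $1$ | $\beta$ | $1$ |

In case B we assume $\operatorname{Re}\alpha\ge0$ in the proofs. The symmetry $(w,\alpha)\mapsto(-w,-\alpha)$ gives the other values.

Introduce the variables

$$z=Cv^{2n},\qquad N=\frac{2n}{2n+1}\,zv,\qquad w=v\,y(N). \tag{2.1}$$

Then $N_z=v$ and $v_z=v^2/((2n+1)N)$. Equation (1.1) says that $(-1)^n\binom{2n}ny^{2n+1}-Cy$ is a sum of monomials, each containing $1/N$ or a derivative of $y$. Since $h$ is a simple root of this polynomial, there is a unique formal solution

$$\hat y=\sum_{m\ge0}c_mN^{-m},\qquad c_0=h. \tag{2.2}$$

In case A the $2n$ branches of $v$ give the $2n$ growing expansions. In case B, direct substitution and uniqueness give

$$v\hat y=-\sum_{k\ge0}a_kz^{-1-(2n+1)k},\qquad a_k=-\frac12\Big(\frac{2n+1}n\Big)^{2nk+1}c_{2nk+1},\qquad a_0=\alpha. \tag{2.3}$$

**The phase polynomial.** Let

$$P_n(x)=\int_0^1\big(1-x(1-t^2)\big)^{n-1}dt=\sum_{k=0}^{n-1}\frac{(1-n)_k}{(3/2)_k}x^k .$$

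Its zeros also occur in the formal analysis of the first Painlevé hierarchy [12]. Define

$$f=\zeta-\zeta(1-\zeta^2)P_n(\zeta^2)\quad\text{(A)},\qquad f=\frac{(2n+1)\zeta-\zeta^{2n+1}}{2n}\quad\text{(B)}. \tag{2.4}$$

In case A, comparison of coefficients gives

$$f'=(2n+1)\zeta^2P_n(\zeta^2),\qquad (1-\zeta^2)f'=(2n+1)\zeta(\zeta-f). \tag{2.5}$$

In both cases $f$ is odd and has a zero of order $p$ at the origin.

Put $\mu=\lambda^2=v^2(\zeta^2-h)$, with $\lambda\sim v\zeta$ at infinity. We claim that

$$Nf(\zeta)=\Theta+O(1/\lambda),\qquad \Theta=z\lambda-\frac{4^n\lambda^{2n+1}}{2n+1}. \tag{2.6}$$

In case B we have $Nf=\Theta$. In case A let $\Pi$ be the polynomial part of $(\zeta^2-1)^{n+1/2}$. The polynomial $(1-\zeta^2)\Pi'+(2n+1)\zeta\Pi$ is bounded, so it equals $\Pi'(0)=(2n+1)4^{-n}C$. By (2.5), the same operator takes $\zeta-\frac{2n}{2n+1}f$ to $1$. The operator is injective on polynomials, so $\Pi=\Pi'(0)\big(\zeta-\frac{2n}{2n+1}f\big)$. This gives (2.6).

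**Exceptional directions.** Let $\Omega$ be the set of nonzero critical points of $f$, together with $\pm1$ in case A. Every $\omega\in\Omega$ satisfies $f(\omega)=\omega$.

In case B, $\omega^{2n}=1$ and $f''(\omega)=-(2n+1)/\omega$. In case A, $P_n(x)>0$ for $x\le1$, so no nonzero critical point lies on $[-1,1]$ or on the imaginary axis. Differentiating (2.5) at such a point $\omega$ and at $\pm1$, we get

$$f''(\omega)=\frac{(2n+1)\omega}{1-\omega^2},\qquad f'(\pm1)=q:=\frac{2n+1}{2n-1}. \tag{2.7}$$

A ray $e^{i\theta}\mathbb R_+$ has $p$ lifts under $f$ that start at $\zeta=0$. Follow each until it meets $\Omega$, and call the points reached in this way *visible*. They lie on the ray itself, because $f$ fixes them. Two lifts cannot reach the same point, since the harmonic function $\operatorname{Im}(e^{-i\theta}f)$ would then vanish on a closed curve.

Call $\theta$ *exceptional* if its ray contains a visible point, and let $\omega(\theta)$ be the one nearest to $0$. There are finitely many exceptional directions.

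At a visible critical point $\omega$, let $d_\omega$ be the tangent vector of the arriving lift, normalized by

$$f''(\omega)\,d_\omega^2=-(2n+1)\omega. \tag{2.8}$$

In case B every $\omega\in\Omega$ is reached along the segment $[0,\omega]$, and $d_\omega=\omega$. In case A, $f$ increases on $[-1,1]$, so $\omega(0)=1$ and $\omega(\pi)=-1$.

## 3. Critical points, corresponding to the edge $\Gamma_2^{(1)}$.

Let $r_n$ be the least modulus of a zero of $P_n(\zeta^2)$, with $r_1=\infty$. We need to know whether the zeros of this modulus are visible, and whether $r_n<1$.

Let $\omega$ be a non-real critical point. By symmetry we may take $\omega=\sin(a+it_1)$ with $0<a<\pi/2$ and $t_1>0$. By (2.5),

$$\frac d{d\varphi}\,\frac{\sin\varphi-f(\sin\varphi)}{\cos^{2n+1}\varphi}=\frac1{\cos^{2n}\varphi}.$$

Put $\varphi_t=a+it$ for $0\le t\le t_1$. Since $f(\omega)=\omega$, integration gives

$$f(\sin\varphi_t)=\sin\varphi_t+iE\cos\varphi_t,\qquad E=\int_t^{t_1}\Big(\frac{\cos\varphi_t}{\cos\varphi_\tau}\Big)^{2n}d\tau .$$

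The function $|\cos\varphi_\tau|^2=\cos^2a+\sinh^2\tau$ increases, so $|E|\le\ell:=t_1-t$.

The angle $\vartheta(\tau)=-\arg\cos\varphi_\tau$ has derivative $\sin a\cos a/|\cos\varphi_\tau|^2>0$. Taking it as the variable of integration, we get

$$\operatorname{Im}E=\frac{|\cos\varphi_t|^{2n}}{\sin a\cos a}\int_{\vartheta(t)}^{\vartheta(t_1)}|\cos\varphi_\tau|^{2-2n}\sin\big(2n(\vartheta-\vartheta(t))\big)\,d\vartheta\ge0 .$$

The inequality follows from the second mean value theorem, because the weight is positive and non-increasing. Hence, for $t<t_1$,

$$\begin{aligned}|f(\sin\varphi_t)|^2&=\sin^2a+\sinh^2t+|E\cos\varphi_t|^2+\sinh2t\,\operatorname{Re}E-\sin2a\,\operatorname{Im}E\\&\le\sin^2a+(\sinh t+\ell\cosh t)^2<\sin^2a+\sinh^2t_1=|\omega|^2 .\end{aligned}$$

On $[0,\sin a]$ we also have $0\le f<|\omega|$. Thus $\omega$ lies on the boundary of the component $V$ of $\{|f|<|\omega|\}$ that contains $0$. It is reached from $V$ with tangent $i\cos\varphi_{t_1}=i\sqrt{1-\omega^2}$, and this vector satisfies (2.8).

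Near $\omega$ the set $\{|f|<|\omega|\}$ consists of two opposite sectors. Only one lies in $V$. Otherwise a closed curve in $V\cup\{\omega\}$ would enclose points with $|f|>|\omega|$, against the maximum principle. So a lift from $0$ can reach $\omega$ only with the tangent just found.

Suppose now that $|\omega|=r_n$. Then $V\setminus f^{-1}(0)$ is a connected unbranched finite covering of a punctured disc, so $0$ is the only zero of $f$ in $V$. The lift of the segment $[0,\omega]$ that runs backwards from $\omega$ into $V$ therefore ends at $0$. It is non-real, so it avoids $\pm1$. We have proved:

**Lemma 1.** *Every non-real critical point of modulus $r_n$ is visible. At every visible non-real critical point, $d_\omega=\sigma i\sqrt{1-\omega^2}$, where $\sigma=\operatorname{sgn}\operatorname{Im}\omega$ and the root is principal.*

Next consider the reversed polynomials $P_n^*(x)=\int_0^1(x-1+t^2)^{n-1}dt$. They satisfy $(P^*_{n+1})'=nP_n^*$, so $r_{n+1}\le r_n$ by the Gauss–Lucas theorem.

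The polynomial $35P_4=35-70x+56x^2-16x^3$ decreases on $\mathbb R$ and has a zero $x_0\in(1,2)$. Its other zeros satisfy $|x|^2=35/(16x_0)>1$. Thus $r_4>1$.

For $Q=315P_5=315-840x+1008x^2-576x^3+128x^4$ and $x=e^{i\pi/4}$ we have

$$x^{-2}Q=1008-708\sqrt2+i(132\sqrt2-187),$$

$$x^{-2}(xQ'-2Q)=132\sqrt2+i(886-708\sqrt2).$$

Both numbers lie in the open fourth quadrant, so $\operatorname{Re}(xQ'/Q)>2$. A zero $x_j$ with $|x_j|\ge1$ contributes $\operatorname{Re}\frac x{x-x_j}\le\frac12$ to this quantity. Thus one of the four zeros lies in the open unit disc, and we have proved:

**Lemma 2.** *$r_n>1$ for $n\le4$, and $r_n<1$ for $n\ge5$.*

## 4. The Riemann–Hilbert problem.

Let $L$ be a polygonal path from $0$ to $\infty$ that is a graph over a ray $e^{i\theta}\mathbb R_+$, begins along this ray and ends parallel to it. Assume that its $p$ lifts from $0$ avoid $\Omega$. Let $\gamma$ be their union, oriented outwards. Since $f$ is odd, $\gamma\cap(-\gamma)=\{0\}$.

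Fix $\delta>0$ and take large $N$ with

$$|\arg(N\xi)|\le\pi/2-\delta\quad\text{for all }\xi\in L\setminus\{0\}. \tag{4.1}$$

Continue $D$ along $\gamma$ from $D(0)=1$. We construct a holomorphic function $\chi:\mathbb C\setminus\gamma\to\mathbb C^2$ whose left and right boundary values on $\gamma$ satisfy

$$\chi_l(\zeta)-\chi_r(\zeta)=\rho(\zeta)\chi(-\zeta),\qquad \rho=-2i\cos(\pi\nu)\,D^{-2}e^{-2Nf}. \tag{4.2}$$

**Local solution.** Put $F_\nu(s)=\sqrt{2s/\pi}\,e^sK_\nu(s)$, where $K_\nu$ is the Macdonald function. Then $F_\nu=1+O(1/s)$ for $|\arg s|\le3\pi/2-\delta$. The identities

$$K_\nu(se^{\pm i\pi})=e^{\mp i\pi\nu}K_\nu(s)\mp i\pi I_\nu(s),\qquad K_\nu I_{\nu+1}+K_{\nu+1}I_\nu=1/s \tag{4.3}$$

give

$$\begin{gathered}F_\nu(se^{-i\pi})-F_\nu(se^{i\pi})=-2i\cos(\pi\nu)e^{-2s}F_\nu(s),\\ F_\nu(s)F_{\nu+1}(se^{\pm i\pi})+F_{\nu+1}(s)F_\nu(se^{\pm i\pi})=2 .\end{gathered}\tag{4.4}$$

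The contour $\gamma$ cuts a small fixed disc about $0$ into $p$ sectors. In each of them put $s=-Nf(\zeta)$, with $|\arg s-\arg(Ne^{i\theta})|<\pi$.

Write $x=\zeta^2$ and $D=D_0(x)+\zeta D_1(x)$. The matrix

$$\mathcal D(x)=\begin{pmatrix}D_0&D_1\\xD_1&D_0\end{pmatrix}$$

has determinant $D(\zeta)D(-\zeta)=1$, and it multiplies the vector $(1,\zeta)^{\mathsf T}$ by $D(\zeta)$. Define

$$\chi^0=D(\zeta)^{-1}\mathcal D(x)\begin{pmatrix}F_\nu(s)\\ \zeta F_{\nu+1}(s)\end{pmatrix}\ \text{in the disc},\qquad \chi^0=\begin{pmatrix}1\\ \zeta\end{pmatrix}\ \text{outside it}.$$

By (4.4), $\chi^0$ satisfies (4.2) in the disc, and the matrix $X^0=(\chi^0(\zeta),\chi^0(-\zeta))$ has determinant $-2\zeta$.

**Global solution.** We look for $\chi=R(x)\chi^0(\zeta)$ with $R(\infty)=I$. The matrix $R$ must have two kinds of jumps in the $x$-plane.

- On the circle the jump is $X^0_{\rm in}(X^0_{\rm out})^{-1}$. It is even in $\zeta$ and equals $I+O(1/N)$.
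- On the image of $\gamma$ outside the circle the jump is $X^0\begin{pmatrix}1&0\\ \rho&1\end{pmatrix}(X^0)^{-1}$. By (4.1) it equals $I+O(e^{-c|N||\zeta|^{2n+1}})$ with $c>0$.

These jumps are piecewise analytic, have determinant one, are consistent at the nodes, and differ from $I$ by $O(1/N)$ in $L^1\cap L^\infty$. The small-norm theorem ([14], section 7; [15], chapter 8) then gives a unique solution for large $N$, with $\det R=1$ and

$$R=I+O(1/N)\quad\text{uniformly in }x. \tag{4.5}$$

The solution is given by a Neumann series, so it is holomorphic in $N$. It has an asymptotic series in $1/x$ at infinity. This series may be differentiated, because the jumps continue analytically, with the same decay, to sectors around the unbounded arcs.

The point $x=h$ is not on the contour of $R$. Put

$$\mathbf t=R(h)\begin{pmatrix}1\\-h\end{pmatrix},\qquad T(N)=\mathbf t_1=1+O(1/N). \tag{4.6}$$

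**Dependence on the path.** Move $L$ a little, keeping (4.1) and keeping the lifts away from $\Omega$. In the disc, $\chi^0$ is replaced by its analytic continuation. Outside the disc, multiply $R$ in the thin regions between the old and new contours by the continued jump matrix or its inverse. This solves the new problem and does not change $R(h)$. By uniqueness, $T$ is invariant under such deformations of $L$.

## 5. Solutions of the equation (1.1) in sectors.

Regard

$$\boldsymbol\psi(\zeta)=\operatorname{diag}(1,v)\,(v\zeta)^{-1/2}e^{Nf(\zeta)}D(\zeta)\chi(\zeta),\qquad \Psi=(\boldsymbol\psi(\zeta),\boldsymbol\psi(-\zeta))$$

as functions of $(\mu,z)$. The determinant of $\Psi$ is a nonzero constant. By (4.2), crossing $\gamma$ or changing a branch multiplies $\Psi$ on the right by a constant matrix. So $\Psi_z\Psi^{-1}$ and $\mu\Psi_\mu\Psi^{-1}$ are single-valued and traceless.

They can be singular only at $\zeta=0$ or $\mu=0$. Near $\zeta=0$,

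$$\boldsymbol\psi=\operatorname{diag}(1,v)R(x)\mathcal D(x)\Big(\frac{2s}{\pi v\zeta}\Big)^{1/2}\begin{pmatrix}K_\nu(s)\\ \zeta K_{\nu+1}(s)\end{pmatrix}. \tag{5.1}$$

In case A, $s/\zeta^3$ is holomorphic in $x$ and nonzero. Hence $\zeta K_{1/3}(s)$ and $\zeta^2K_{2/3}(s)$ are holomorphic in $x$, and so is each branch of $\Psi$. Near $\mu=0$, on the sheet where $\zeta$ is close to $-1$, $\Psi$ is a holomorphic invertible matrix times $\operatorname{diag}(\mu^{\beta/2},\mu^{-\beta/2})$.

In case B the two points coincide. At fixed $\zeta$, the operator $s\partial_s$ multiplies the last vector in (5.1) by

$$\begin{pmatrix}\nu&-s/\zeta\\-s\zeta&-\nu-1\end{pmatrix},$$

which is holomorphic in $\mu$. The operators $\partial_z$ and $\mu\partial_\mu$ take $\log s$ and $\log\zeta$ to holomorphic functions of $\mu$.

In both cases $\Psi_z\Psi^{-1}$ and $\mu\Psi_\mu\Psi^{-1}$ are therefore entire in $\mu$. They grow at most like a power, so they are polynomials.

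Let $(\psi,\psi^*)$ be the first row of $\Psi$. By (2.6), as $\lambda\to\infty$,

$$\psi\sim\mathrm{const}\cdot\lambda^{-1/2}e^{\Theta}\Big(1+\sum_{j\ge1}g_j(z)\lambda^{-j}\Big),\qquad \boldsymbol\psi_2/\psi\sim\lambda .$$

The second column is obtained by $\lambda\to-\lambda$. It follows that $(\Psi_z\Psi^{-1})_{12}=1$. Hence the Wronskian $W=\psi_z\psi^*-\psi\psi_z^*$ is constant, and $\psi_{zz}/\psi$ is a polynomial of the form $\mu+O(1)$. Thus $\psi$ and $\psi^*$ both satisfy

$$\psi_{zz}=(\mu-U(z))\psi,\qquad \mu\psi_\mu=B\psi_z-\tfrac12B_z\psi, \tag{5.2}$$

where $B$ is a polynomial in $\mu$. The coefficient $-\frac12B_z$ is forced by $W_\mu=0$.

To find $B$ we use the resolvent expansion of Gelfand and Dickey [16]. The function $G=\lambda\psi\psi^*/W$ tends to $\frac12$ and satisfies

$$2GG_{zz}-G_z^2-4(\mu-U)G^2=-\mu .$$

This identity determines the remaining coefficients of its expansion as differential polynomials in $U$ without constant term. Its derivative is the recursion for $\mathcal L_j$. Hence $G\sim\sum_j\mathcal L_j[U](4\mu)^{-j}$. By (5.2),

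$$B=\tfrac12G\,\partial_\lambda\log(\psi/\psi^*)=G\,\big(z-(4\mu)^n+O(1/\mu)\big).$$

The constant term of $B$ is therefore $B_0=z/2-\mathcal L_n[U]$.

Near $\mu=0$, a constant linear combination of $\psi$ and $\psi^*$ has the form $\mu^{\beta/2}(\phi(z)+O(\mu))$.

- In case A take the branch at $\zeta=-1$. Since $D=(-\mu/v^2)^{\beta/2}(1-\zeta)^{-\beta}$, we get $\phi=v^{-\alpha}e^{-N}T$.
- In case B use (4.3) to replace the last vector in (5.1) by $(I_\beta(s),-\zeta I_{\beta+1}(s))^{\mathsf T}$. Since $s=-z\lambda(1+O(\mu))$ and $\operatorname{Re}\beta>-1$, we get $\phi=z^\alpha T$.

Put $w=-\phi_z/\phi$. At $\mu=0$ the two equations (5.2) become

$$U=w_z-w^2,\qquad \beta=-(\partial_z+2w)B_0 .$$

The second of these is (1.1). So each path $L$ gives a solution $w=vy$ of (1.1), with

$$y=1+\frac{\alpha}{(2n+1)N}-\frac{T'}T\quad\text{(A)},\qquad y=-\frac{2n\alpha}{(2n+1)N}-\frac{T'}T\quad\text{(B)}. \tag{5.3}$$

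Take for $L$ the rays whose directions $\theta$ lie between two consecutive exceptional directions. By section 4 they all define the same solution. It tends to $h$ in the union of the half-planes $|\arg N+\theta|<\pi/2$, which is a sector of opening greater than $\pi$.

## 6. Exponential additions to the solutions.

Let $\theta$ be exceptional and $\omega=\omega(\theta)$. Denote by $T^\pm$ and $y^\pm$ the functions defined by the directions $\theta\pm0$, and let $|\arg(\omega N)|\le\pi/2-2\delta$.

For small $\epsilon>0$ we may compute $T^\pm$ from the paths $L^\pm$ that go from $0$ to $(1-\epsilon)\omega$, then to $(1\pm i\epsilon)\omega$, and then run parallel to the ray. We mark all the corresponding objects by $\pm$.

The matrix $Z=R^+(R^-)^{-1}$ has jumps only where $\gamma^+$ and $\gamma^-$ differ. By (4.2), on that part of $\gamma^\pm$,

$$(Z_l-Z_r)\,\mathbf t^-=\pm\rho(\zeta)\,\chi^+(-\zeta)\,\frac{\det(\chi^-(-\zeta),\mathbf t^-)}{2\zeta}.$$

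Since $Z(\infty)=I$ and $Z(h)\mathbf t^-=\mathbf t^+$, the Cauchy formula in the $x$-plane gives the exact identity

$$T^+-T^-=\frac1{2\pi i}\int_{\gamma^+-\gamma^-}\frac{\rho(\zeta)H(\zeta)}{\zeta+h}\,d\zeta,\qquad H=\chi_1^+(-\zeta)\,\frac{\det(\chi^-(-\zeta),\mathbf t^-)}{\zeta-h}. \tag{6.1}$$

The function $H$ is holomorphic where $\operatorname{Re}(f/\omega)>\frac12$. Indeed, $-\zeta\notin\gamma^\pm$ there, and in case A the determinant vanishes at $\zeta=1$ because $\mathbf t^-=\chi^-(-1)$. By (4.5), $H=1+O(1/N)$ on compact subsets, and $H$ is bounded by a power of $|\zeta|$ uniformly in $N$.

The contour in (6.1) consists of $p$ lifts of $L^+-L^-$. Exactly one of them comes close to the point $\zeta=\omega$. On each of the others, Cauchy's theorem lets us move the tip from $f=(1-\epsilon)\omega$ to $f=(1+c)\omega$, with $c>0$ independent of $\epsilon$. Their contribution is therefore exponentially smaller than $e^{-2\omega N}$. The same is true of the remaining lift outside a fixed neighbourhood of $\omega$.

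**A critical point $\omega$.** The lifts of $L^+$ and $L^-$ turn to the directions $id_\omega$ and $-id_\omega$. So the contour crosses the saddle point in the direction $id_\omega$. Laplace's method and (2.8) give

$$T^+-T^-=\frac{\kappa\,d_\omega\,\rho(\omega)}{2(\omega+h)}\,(2\omega N)^{-1/2}\big(1+O(1/N)\big),\qquad \kappa=\sqrt{\frac2{(2n+1)\pi}}. \tag{6.2}$$

**The points $\omega=\pm1$ in case A.** Here $\rho=-i\big(\frac{1-\zeta}{1+\zeta}\big)^\beta e^{-2Nf}$. Put $u=1\mp\zeta$, so that $f=\pm(1-qu+O(u^2))$. Shrink the loop to distance $1/|N|$ from $u=0$ and use Hankel's integral

$$\frac1{2\pi i}\int_{-\infty}^{(0+)}u^{a}e^{Mu}\,du=\frac{M^{-a-1}}{\Gamma(-a)}.$$

We have $M=\pm2qN$, with $a=\beta$ at $\omega=1$ and $a=-\beta-1$ at $\omega=-1$. Both loops are clockwise, and $d\zeta=\mp du$. With $b=-\frac12\mp\alpha$ this yields

$$T^+-T^-=\mp i\,(\pm4qN)^{b}e^{\mp2N}\Big(\frac1{\Gamma(1+b)}+O(1/N)\Big). \tag{6.3}$$

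By (5.3), $y^+-y^-=-\partial_N\log(T^+/T^-)$. The estimates (6.2) and (6.3) can be differentiated in a slightly smaller sector. So the leading term of $y^+-y^-$ is $2\omega$ times that of $T^+-T^-$.

## 7. Borel sums and their Stokes constants.

We use two classical theorems [17].

- *Ramis–Sibuya.* Bounded holomorphic functions on sectors covering a neighbourhood of infinity have a common Gevrey-1 asymptotic series if their differences are $O(e^{-c|N|})$ on the overlaps.
- *Watson.* A function with a Gevrey-1 series in a sector of opening greater than $\pi$ is the Borel sum of that series.

By sections 5 and 6, both theorems apply to the solutions (5.3). Their common series solves (1.1) formally and begins with $h$, so it is (2.2). The solution defined by a non-exceptional direction $\theta$ is thus

$$y=h+\int_0^{e^{i\theta}\infty}e^{-N\xi}\sum_{m\ge1}\frac{c_m\xi^{m-1}}{(m-1)!}\,d\xi ,$$

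where the sum is continued analytically along the ray.

It remains to insert $d_\omega$ into (6.2), using Lemma 1 in case A. A lift of a non-real ray never returns to the real axis, so $D(\omega)$ is the principal value there. We obtain:

**Theorem 1.** *Let $n\ge1$ and $\alpha\in\mathbb C$. The series (2.2) is Borel summable in every non-exceptional direction, and its sums give solutions of (1.1). For an exceptional direction $\theta$ and $\omega=\omega(\theta)$, the sums in the directions $\theta\pm0$ satisfy*

$$y^+-y^-=(2\omega N)^{b_\omega}e^{-2\omega N}\big(S_\omega+O(1/N)\big) \tag{7.1}$$

*in every closed subsector of $\operatorname{Re}(\omega N)>0$. The constants are as follows, with principal powers, $q=\frac{2n+1}{2n-1}$ and $\kappa=\sqrt{2/((2n+1)\pi)}$.*

| edge | $\omega$ | $b_\omega$ | $S_\omega$ |
|---|---|---|---|
| $\Gamma_2^{(1)}$ | $\pm1$ | $-\frac12\mp\alpha$ | $-2i\,(2q)^{-1/2\mp\alpha}\big/\Gamma(\frac12\mp\alpha)$ |
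| $\Gamma_2^{(1)}$ | non-real, $P_n(\omega^2)=0$ | $-\frac12$ | $\operatorname{sgn}(\operatorname{Im}\omega)\,\kappa\,\omega\big(\frac{1-\omega}{1+\omega}\big)^\alpha$ |
| $\Gamma_3^{(1)}$ | $\omega^{2n}=1$ | $-\frac12$ | $-2i\kappa\,\omega\sin\pi\alpha$ |

Now cut the region $|N|\ge N_0$ along the rays $\arg N=-\theta$, with $\theta$ exceptional, and take the corresponding Borel sum in each piece. Apply Cauchy's formula to this function and expand the kernel in powers of $1/N$. The circle contributes $O(N_0^m)$ to $c_m$, so

$$c_m=\frac1{2\pi i}\sum_\theta\int_{N_0e^{-i\theta}}^{\infty e^{-i\theta}}(y^+-y^-)N^{m-1}dN+O(N_0^m).$$

Inserting (7.1), we get

$$c_m=\frac1{2\pi i}\sum_{\omega=\omega(\theta)}\frac{\Gamma(m+b_\omega)}{(2\omega)^m}\big(S_\omega+O(1/m)\big). \tag{7.2}$$

## 8. Coefficients of the power expansions, corresponding to the edge $\Gamma_2^{(1)}$.

The terms of (7.2) with the least $|\omega|$ are exponentially larger than the others. By Lemma 2, for $n\le4$ they come from $\omega=\pm1$. For $n\ge5$ the critical points of modulus $r_n<1$ are non-real. By Lemma 1 all of them are visible, so all of them occur in (7.2).

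The dominant terms do not cancel. Let first $n\le4$. If $\operatorname{Re}\alpha\ne0$, the term with the larger $\operatorname{Re}b_\omega$ has $S_\omega\ne0$. If $\operatorname{Re}\alpha=0$, both constants are nonzero, and the factor $(-1)^m$ prevents cancellation at two consecutive large values of $m$.

For $n\ge5$ the main term is $\Gamma(m-\frac12)$ times a combination of distinct geometric sequences of equal modulus, with nonzero coefficients. By the Vandermonde determinant it has the full order for infinitely many $m$. We have proved:

**Theorem 2.** *Let $\alpha\in\mathbb C$, and let $c_m$ be the coefficients of the growing expansion. As $m\to\infty$, for $n\le4$,*

$$c_m=-\frac1{2^m\pi}\sum_\pm(\pm1)^m\,\Gamma\big(m-\tfrac12\mp\alpha\big)\Big[\frac{(2q)^{-1/2\mp\alpha}}{\Gamma(\frac12\mp\alpha)}+O\Big(\frac1m\Big)\Big], \tag{8.1}$$

*and for $n\ge5$,*

$$c_m=\frac{\kappa\,\Gamma(m-\frac12)}{2^{m+1}\pi i}\Bigg[\sum_{\substack{P_n(\omega^2)=0\\ |\omega|=r_n}}\operatorname{sgn}(\operatorname{Im}\omega)\Big(\frac{1-\omega}{1+\omega}\Big)^{\alpha}\omega^{1-m}+O\Big(\frac{r_n^{-m}}m\Big)\Bigg]. \tag{8.2}$$

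*For every $n$ and $\alpha$ the expansion diverges, and*

$$\limsup_{m\to\infty}|c_m/m!|^{1/m}=\frac1{2\min(1,r_n)} .$$

## 9. Coefficients of the power expansion, corresponding to the edge $\Gamma_3^{(1)}$.

For $m=2nk+1$ the $2n$ main terms of (7.2) are equal. By (2.3),

$$a_k=\sqrt{\frac{2n+1}{2\pi}}\Big(\frac{2n+1}{2n}\Big)^{2nk}\Gamma\big(2nk+\tfrac12\big)\Big(\frac{\sin\pi\alpha}\pi+O\Big(\frac1k\Big)\Big).$$

If $\alpha$ is an integer, then $\rho=0$ in (6.1). The sums then form a single function holomorphic at $N=\infty$, and the series converges. With Stirling's formula we obtain:

**Theorem 3.** *For all $n\ge1$ and $\alpha\in\mathbb C$, the coefficients of (2.3) satisfy*

$$a_k=\frac{((2n+1)k)!}{(2n+1)^k\,k!}\Big(\frac{\sin\pi\alpha}{\pi}+O\Big(\frac1k\Big)\Big). \tag{9.1}$$

*The expansion converges if and only if $\alpha\in\mathbb Z$.*

At $\alpha=\frac12$, formula (9.1) agrees with the theorem of [9], which was proved there by a different method.

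## 10. The fourth-order equation (1.2).

For $n=2$ the growing expansions have $v=cz^{1/4}$ with $c^4=\frac16$, and

$$N=\tfrac45cz^{5/4},\qquad f=\tfrac13(5\zeta^3-2\zeta^5),\qquad \Omega=\{\pm1,\pm\sqrt{3/2}\}.$$

Their coefficients obey (8.1) with $2q=\frac{10}3$. For $c=6^{-1/4}$ and $z\to+\infty$, Theorem 1 gives

$$w^+-w^-=z^{-\frac38-\frac{5\alpha}4}e^{-\frac45(8/3)^{1/4}z^{5/4}}\Big[-\frac{2ic\,(16c/3)^{-1/2-\alpha}}{\Gamma(\frac12-\alpha)}+O(z^{-5/4})\Big]. \tag{10.1}$$

The point $\omega=\sqrt{3/2}$ lies behind $1$ on the same ray, but its constant can also be found. Let $L$ pass $1$ on the side $\sigma=\pm$, where $+$ means above, and pass $\omega$ on either side. This gives solutions $w^{\sigma+}$ and $w^{\sigma-}$, of which $w^{\sigma\sigma}$ is the Borel sum $w^\sigma$.

The two paths can be taken to coincide up to $(1-\epsilon)\omega$, so the derivation of (6.2) applies to them. Now $d_\omega=1/\sqrt2$ and $D(\omega)^{-2}=e^{-i\pi\sigma\beta}(5-2\sqrt6)^\beta$. Hence

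$$w^{\sigma+}-w^{\sigma-}=\frac{\sigma\sqrt3\,e^{-i\pi\sigma\alpha}(5-2\sqrt6)^\alpha}{2\sqrt\pi\,6^{3/8}}\,z^{-\frac38}e^{-\frac45 6^{1/4}z^{5/4}}\big(1+O(z^{-5/4})\big). \tag{10.2}$$

For the decaying expansion and $z\to+\infty$, Theorem 1 gives

$$w^+-w^-=z^{-\frac38}e^{-\frac45z^{5/4}}\Big[-\frac{i\sin\pi\alpha}{\sqrt{2\pi}}+O(z^{-5/4})\Big]. \tag{10.3}$$

Formulas (10.1)–(10.3) are the three types of first-level exponential additions of [4], sections 13 and 16. Here they are differences of true solutions, with definite constants.

## 11. Conclusion.

For every member of the second Painlevé hierarchy and every complex $\alpha$, we have constructed the Borel sums of both kinds of power expansions at infinity. We have also found the leading Stokes constant in each exceptional direction (Theorem 1). The case $n=1$ is due to [7, 8].

The growing expansions always diverge, as was expected in [4] for $n=2$. The law of growth of their coefficients changes from (8.1) to (8.2) between the equations of orders eight and ten. For large $n$ we have not listed which of the more distant critical points are visible, since they do not affect these formulas.

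The coefficients of the decaying expansion obey (9.1), which extends the result of [9] from $\alpha=\frac12$ to all $\alpha$. In [4] this expansion was expected to diverge unless $\alpha\in\{0,\pm1,\pm2\}$. The exact condition for divergence is $\alpha\notin\mathbb Z$.
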